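# The coHochschild model of the free loop space, by acyclic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivera and Tolosa showed that the coHochschild mixed complex of the singular chains of any space models the chains on its free loop space. We give a short proof that uses neither Adams' cobar theorem nor the theorem of Goodwillie and Burghelea–Fiedorowicz. By acyclic models, it suffices to compare the two sides on spaces homotopy equivalent to graphs. There both reduce to the cyclic nerve of the fundamental groupoid.

## 1. Introduction

Fix a commutative ring $R$. Write $C$ for normalized chains over $R$, $LX$ for the free loop space, and $\mathcal CX$ for the categorical coalgebra of singular chains. Definitions are recalled in §2.

**Theorem** (Rivera–Tolosa [RT, Theorem 1 and §5.4]). *For every topological space $X$ there are quasi-isomorphisms of mixed complexes*

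$$(\mathrm{coHoch}(\mathcal CX),d,P)\xleftarrow{\ \pi\ }(\mathrm{Hoch}(\Omega\mathcal CX),\delta,B)\xrightarrow{\ \Phi\ }(C(LX),\partial,\mathcal R).$$

*The induced isomorphisms on homology, and on positive, negative and periodic cyclic homology, are natural in $X$. In particular, the positive cyclic homology of $\mathcal CX$ is naturally isomorphic to $H_*^{S^1}(LX;R)$.*

**Previous proofs.** Apart from its polytopes, which serve a further purpose, the proof in [RT] rests on three results proved elsewhere.

1. Adams' cobar theorem [A], extended to arbitrary spaces by Rivera–Zeinalian [RZ]. Other proofs are in [RS1, R1, RW]. The recent elementary proof of Rivera–Wang [RW] reduces it to Adams' spectral sequence argument.
2. A many-object form of the theorem of Goodwillie [G] and Burghelea–Fiedorowicz [BF], that the Hochschild complex of chains on based loops models $LX$.
3. An explicit contraction of the bar resolution [R2], for whose verification [RT] refers to Tolosa's thesis.

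Versions without the circle action appeared in [RS2, R2]. I know of no earlier proof of the mixed-complex statement that avoids 1 and 2.

**What is new.** The proof below uses none of these three results. One acyclic-models argument (§§5–6) replaces both 1 and 2, and a triangularity observation (§3) replaces 3. It needs no quasi-fibrations, Serre spectral sequences, model categories, or cubical or freehedral chains. A sheared triangulation (§4) makes $\Phi$ commute strictly with the circle operators.

Only textbook algebraic topology is used to obtain the two quasi-isomorphisms. For the consequences we quote the same two general facts as [RT]:

- A quasi-isomorphism of mixed complexes induces isomorphisms on the three cyclic homologies [J, Lemma 2.1].
- For any $S^1$-space $Z$, the positive cyclic homology of $(C(Z),\partial,\mathcal R)$ is naturally $H_*^{S^1}(Z;R)$ [J, Theorem 3.3].

**Borrowed ideas.** Acyclic models are due to Eilenberg–Mac Lane [EM], and Adams built his comparison map in this way. The map $\pi$ is that of [R2, RT]; compare [L, §3.1]. The loop formula in §4 is Goodwillie's. Our triangulation is a geometric form of cyclic shuffles [GJ], in the language of alcoves [LP]. Lifting cobar words to the universal cover is used in [RW].

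## 2. The three mixed complexes

Composition is written from left to right. We take $LY=\mathrm{Map}(\mathbb R/\mathbb Z,Y)$, with $(\theta\cdot\omega)(t)=\omega(t-\theta)$. Its inclusion in the Moore loop space of [RT] is natural, equivariant and a homotopy equivalence, so the theorem for $LX$ implies the Moore version.

We work with pairs $(Y,S)$ consisting of a space and a subset. The theorem concerns $Y=S=X$. Let

- $K(Y,S)$ be the simplicial set of singular simplices of $Y$ with vertices in $S$;
- $L(Y,S)$ be the simplicial set of singular simplices of $LY$ whose vertices are loops based in $S$;
- $\Pi$ be the fundamental groupoid of $Y$ on the object set $S$.

**The cobar category.** For a simplicial set $K$, the dg category $\Omega K$ has the vertices as objects. As a graded category it is free on *letters* $\{\sigma\}$, one for each nondegenerate simplex of dimension $n\ge1$. This letter has degree $n-1$ and runs from the first vertex $\sigma_0$ to the last vertex $\sigma_n$. For degenerate $\sigma$, put $\{\sigma\}=1$ if $n=1$ and $\{\sigma\}=0$ if $n>1$. Writing $\sigma_{\le i}$ and $\sigma_{\ge i}$ for front and back faces,

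$$d\{\sigma\}=\sum_{0<i<n}(-1)^i\big(\{\sigma_{\le i}\}\{\sigma_{\ge i}\}-\{d_i\sigma\}\big).\tag{1}$$

A simplicial map $f$ acts by $\{\sigma\}\mapsto\{f\sigma\}$. Put $A=\Omega K(Y,S)$. Sending edges to their homotopy classes, and higher letters to $0$, defines a dg functor $\varepsilon:A\to R\Pi$.

**The coHochschild complex** is spanned by closed composable strings $w\sigma w'$. Here $w,w'$ are words in $A$, and $\sigma\in C_n(K(Y,S))$ is an unbraced simplex, of degree $n\geq0$. We identify $w\sigma w'$ with $(-1)^{|w'|(|w|+n)}w'w\sigma$, so the strings $w\sigma$ with $\sigma$ nondegenerate form a basis. The differential is given by the Leibniz rule, by (1), and by

$$d\sigma=\sum_{0<i<n}(-1)^id_i\sigma+\sum_{0<i\le n}\{\sigma_{\le i}\}\sigma_{\ge i}-\sum_{0\le i<n}(-1)^i\sigma_{\le i}\{\sigma_{\ge i}\}.\tag{2}$$

Let $\beta$ be the derivation that erases one pair of braces:

$$\beta\{\sigma\}=\sigma,\qquad \beta(ab)=(\beta a)b+(-1)^{|a|}a\,\beta b.$$

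Then $P(w\sigma)=\beta w$ if $\sigma$ is a vertex, and $P(w\sigma)=0$ otherwise.

For $Y=S=X$, these are $\Omega\mathcal CX$ and $\mathrm{coHoch}(\mathcal CX)$ of [RT, §§3, 5.3], with the Koszul signs written out. The modified boundary of $\mathcal CX$ retains an outer face exactly when the corresponding end edge is degenerate. Those faces, and the curvature, are the terms of (1) and (2) in which a degenerate edge has become $1$.

**The Hochschild complex** of a dg category is spanned by cyclically composable tensors $(a_0,\dots,a_n)=a_0\otimes sa_1\otimes\dots\otimes sa_n$, where $s$ raises degree by one. Such a tensor is zero if some $a_i$ with $i\ge1$ is an identity. Put $\eta_i=|a_0|+\dots+|a_i|+i$ and $\eta_{-1}=-1$. Then

$$\begin{aligned}\delta(a_0,\dots,a_n)={}&-\sum_{i=0}^n(-1)^{\eta_{i-1}}(\dots,da_i,\dots)+\sum_{i=0}^{n-1}(-1)^{\eta_i}(\dots,a_ia_{i+1},\dots)\\&-(-1)^{(|a_n|+1)\eta_{n-1}}(a_na_0,a_1,\dots,a_{n-1}),\\ B(a_0,\dots,a_n)={}&\sum_{i=0}^n\pm(1,a_i,\dots,a_n,a_0,\dots,a_{i-1}).\end{aligned}$$

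The last term of $\delta$ is absent for $n=0$. The sign in $B$ is the Koszul sign of permuting $sa_0,\dots,sa_n$.

**The rotation operator** is, in barycentric coordinates [RT, §5.2],

$$\mathcal R\sigma=\sum_{i=0}^n(-1)^{ni}\Big[u\mapsto(u_0+\dots+u_i)\cdot\sigma(u_{i+1},\dots,u_n,u_{n+1}+u_0,u_1,\dots,u_i)\Big].\tag{3}$$

It is Connes' operator for the singular cyclic set, and it preserves $C(L(Y,S))$.

## 3. The left arrow

We use the following observation twice.

**Cancellation.** *Suppose a complex $(E,\partial)$ equals $T\oplus W\oplus U$ as a graded module, and the component $W\to U$ of $\partial$ is bijective. Then $E=T\oplus W\oplus\partial W$, and $W\oplus\partial W$ is an acyclic subcomplex.*

Indeed, $\partial$ is injective on $W$, and $\partial W$ projects isomorphically onto $U$.

Define $\pi(a_0)=a_0x$ for $a_0\in A(x,x)$, define $\pi(a_0,a_1)=a_0\,\beta a_1$, and let $\pi$ vanish on longer tensors. This is natural for all maps of pairs.

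**Proposition 1.** *The map $\pi$ is a quasi-isomorphism of mixed complexes.*

*Proof.* Tensors of words $(a_0,\dots,a_n)$, with $a_1,\dots,a_n$ nonempty, form a basis of $\mathrm{Hoch}(A)$. Split it into three parts:

- $T$: either $n=0$, or $n=1$ and $a_1$ is a letter;
- $W$: $n\ge2$ and $a_1$ is a letter;
- $U$: $n\geq 1$ and $a_1$ has at least two letters.

For a letter $v$, the $U$-component of $\delta(a_0,v,a_2,\dots)$ is $\pm(a_0,va_2,\dots)$ plus terms whose entry in position $1$ is $a_2$ or a word of $dv$. These entries are smaller than $va_2$ in the lexicographic order on (degree, length), which is well founded. So $W\to U$ is unitriangular up to signs, hence bijective. By cancellation, $\mathrm{Hoch}(A)=T\oplus W\oplus\delta W$.

The map $\pi$ is bijective on $T$ and zero on $W$. It is also zero on $\delta W$, since

$$\pi\delta(a_0,a_1,a_2)=(-1)^{|a_0|+|a_1|}a_0\big((-1)^{|a_1|}a_1\beta a_2-\beta(a_1a_2)+(\beta a_1)a_2\big)=0.$$

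On $T$ we have $\pi\delta=d\pi$. This is clear for tensors $(w)$, and for an $n$-simplex $\sigma$, (1) and (2) give

$$\pi\delta(w,\{\sigma\})=(dw)\sigma+(-1)^{|w|}w\big(-\beta d\{\sigma\}+\{\sigma\}\sigma_n-\sigma_0\{\sigma\}\big)=d(w\sigma).$$

Thus $\pi$ is a surjective chain map with acyclic kernel.

Finally, $\pi B(a_0)=\beta a_0=P\pi(a_0)$, and both $\pi B$ and $P\pi$ vanish on longer tensors. ∎

## 4. From cycles of paths to loops

Let $M(x,y)$ be the space of Moore paths from $x$ to $y$. Let $\mathcal M$ be the dg category with objects $S$ and morphisms $C(M(x,y))$, composed by the shuffle product and concatenation. Taking homotopy classes gives a dg functor $\varepsilon:\mathcal M\to R\Pi$. We now write down a map of mixed complexes

$$\lambda:\mathrm{Hoch}(\mathcal M)\to C(L(Y,S)).$$

We will not need to know that it is a quasi-isomorphism.

### Alcoves

Write $\Delta^m=\{0\le x_1\le\dots\le x_m\le1\}$, with barycentric coordinates $u_j=x_{j+1}-x_j$, where $x_0=0$ and $x_{m+1}=1$. Put $\mathbf1=(1,\dots,1)$.

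The hyperplanes $x_p\in\mathbb Z$ and $x_p-x_q\in\mathbb Z$ cut $\mathbb R^m$ into simplices, called *alcoves*. Each is $\alpha(\Delta^m)$ for a unique map $\alpha$ consisting of a coordinate permutation followed by an integer translation. For a continuous map $g$ defined on a finite union $D$ of alcoves, define the normalized singular chain

$$\langle g\rangle=\sum_{\alpha(\Delta^m)\subset D}\operatorname{sgn}(\alpha)\,g\circ\alpha.$$

For example, the shuffle product of singular simplices $a,b$ is $\langle a\times b\rangle$. Four rules hold.

**(A1)** The chain $\langle g\rangle$ is additive in $D$, and $\langle g\circ\alpha\rangle=\operatorname{sgn}(\alpha)\langle g\rangle$.

**(A2)** If $g$ is independent of a coordinate, then $\langle g\rangle=0$, since all its simplices are degenerate.

**(A3)** If $D$ is convex, then $\partial\langle g\rangle=\sum_F\pm\langle g|_F\rangle$, summed over the facets. A facet on which $x_p$ attains its lower (respectively upper) bound is parametrized by the other coordinates and has sign $(-1)^{p-1}$ (respectively $(-1)^p$).

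This is the usual boundary formula for an oriented triangulation. Each alcove lists its vertices in decreasing order for the product order on $\mathbb Z^m$, so interior faces cancel. Forgetting $x_p$ identifies the ordered triangulation of $F$ with the alcove triangulation in $\mathbb R^{m-1}$. The sign is that of putting the inward normal first, as for $\Delta^m$.

**(A4)** For $g:D\to LY$, define $\tilde g(\theta,x+\theta\mathbf1)=\theta\cdot g(x)$, where $0\le\theta\le1$ and $x\in D$. Then $\mathcal R\langle g\rangle=\langle\tilde g\rangle$.

Since $\alpha(x+\theta\mathbf1)=\alpha(x)+\theta\mathbf1$, it suffices to check this for $D=\Delta^m$. The domain of $\tilde g$ then consists of the alcoves

$$x\mapsto(x_{i+1},\dots,x_{m+1},x_1+1,\dots,x_i+1),\qquad 0\le i\le m.$$

They have signs $(-1)^{mi}$ and give exactly the terms of (3).

### The map

Take singular simplices $a_i:\Delta^{k_i}\to M(y_i,y_{i+1})$ for $0\le i\le n$, with $y_{n+1}=y_0$. Give $a_i$ a *block* of coordinates $(e_i,f_i)\in\mathbb R\times\mathbb R^{k_i}$, subject to $f_i-e_i\mathbf1\in\Delta^{k_i}$.

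Let $\ell_i$ be the length of the path $\gamma_i=a_i(f_i-e_i\mathbf1)$, and put $\ell=\sum\ell_i$. Let $\gamma:\mathbb R\to Y$ be the $\ell$-periodic extension of $\gamma_0\cdots\gamma_n$, constant if $\ell=0$. Define a loop

$$G(e_0,f_0,\dots,e_n,f_n)(t)=\gamma\Big(t\ell-\sum_ie_i\ell_i\Big).$$

The map $G$ is continuous even where $\ell=0$: for bounded $t$ and $e_i$, it evaluates a concatenation of a fixed finite number of paths. The formula shows the following.

- **(G1)** Adding $\theta$ to all coordinates replaces $G$ by $\theta\cdot G$.
- **(G2)** Moving $a_n$ and its block to the front, and subtracting $1$ from that block's coordinates, leaves $G$ unchanged. Indeed, $\gamma(s)$ becomes $\gamma(s-\ell_n)$ while its argument increases by $\ell_n$.
- **(G3)** Where $e_i=e_{i+1}$, the paths $\gamma_i,\gamma_{i+1}$ can be replaced by their concatenation. A block with $a_i$ an identity can be deleted.
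- **(G4)** If $e_0=\dots=e_j=0$ and $e_{j+1}=\dots=e_n=1$, the loop is based at $y_{j+1}$, whatever the $f_i$.

Restrict $G$ to the polytope given by $0=e_0\le e_1\le\dots\le e_n\le1$. In the coordinates $(f_0,e_1,f_1,\dots,e_n,f_n)$ this is a convex union of alcoves. Call the restriction $g$, and set

$$\lambda(a_0,\dots,a_n)=\langle g\rangle.$$

By (G4), this chain lies in $C(L(Y,S))$. By (A2), it vanishes if some $a_i$ is degenerate, or if $a_i$ is an identity with $i\ge1$. So $\lambda$ is well defined, and it is natural.

**Proposition 2.** *We have $\partial\lambda=\lambda\delta$ and $\mathcal R\lambda=\lambda B$.*

*Proof.* Apply (A3), noting that $e_{i+1}$ is coordinate number $\eta_i+1$. The polytope is affinely a product of simplices and has three kinds of facets.

- Those coming from $\partial\Delta^{k_i}$ give $-(-1)^{\eta_{i-1}}\lambda(\dots,\partial a_i,\dots)$.
- The facet $e_{i+1}=e_i$ has sign $(-1)^{\eta_i}$. Cut $\Delta^{k_i}\times\Delta^{k_{i+1}}$ into shuffles. By (A1) and (G3), the chain of this facet is $\lambda(\dots,a_ia_{i+1},\dots)$.
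- The facet $e_n=1$ has sign $-(-1)^{\eta_{n-1}}$. Move $f_n-\mathbf1$ to the front by (G2), at the cost of $(-1)^{k_n\eta_{n-1}}$. Cutting into shuffles gives $\lambda(a_na_0,a_1,\dots,a_{n-1})$.

These are the terms of $\lambda\delta$.

By (A4) and (G1), $\mathcal R\lambda(a_0,\dots,a_n)$ is the chain of $G$ on the region

$$0\le e_0\le1,\qquad e_0\le e_1\le\dots\le e_n\le e_0+1.$$

Cut this region according to the position of $1$ among the $e_i$. The piece $e_n\le1$ gives $\lambda(1,a_0,\dots,a_n)$, by (G3). On the piece $e_{i-1}\le1\le e_i$, move blocks $i,\dots,n$ to the front by (G2). The piece becomes

$$0\le e_i-1\le\dots\le e_n-1\le e_0\le\dots\le e_{i-1}\le1,$$

so it gives $\pm\lambda(1,a_i,\dots,a_n,a_0,\dots,a_{i-1})$. Block $j$ has $|a_j|+1$ coordinates, so the sign from (A1) is the sign in $B$. ∎

*Remark.* The shear $f_i-e_i\mathbf1$ matters. For a path $\sigma$ in $LY$, each triangle in (3) begins and ends over the same vertex of $\sigma$. The Eilenberg–Zilber triangles of a square do not, so that subdivision would not commute strictly with (3).

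## 5. The calculation for graphs

A *model* is a pair $(Z,Z^0)$, where $Z$ is a finite connected CW complex homotopy equivalent to a graph and $Z^0$ is its set of $0$-cells. Such a $Z$ has a contractible universal cover.

The cyclic nerve $N^{\rm cyc}\Pi$ has the cyclically composable tuples $(g_0,\dots,g_n)$ as its $n$-simplices. Its normalized chain complex is $\mathrm{Hoch}(R\Pi)$.

Let $v_0,\dots,v_n$ be the vertices of $\Delta^n$. An $n$-simplex of $N^{\rm cyc}\Pi$ is the same as a functor to $\Pi$ from the fundamental groupoid of $\Delta^n\times S^1$ on the points $(v_j,0)$. Here $g_j$, for $j\geq 1$, is the image of the edge from $(v_{j-1},0)$ to $(v_j,0)$, and $g_1\cdots g_ng_0$ is the image of the circle at $v_0$. Passing to fundamental groupoids therefore defines a simplicial map

$$q:L(Y,S)\to N^{\rm cyc}\Pi.$$

On chains,

$$q\lambda=\mathrm{Hoch}(\varepsilon).\tag{4}$$

To see this, suppose first that all $a_i$ have degree $0$. Then $\lambda(a_0,\dots,a_n)$ is one simplex. Along its edge $v_{j-1}v_j$ the base point traverses $a_j$, and its loop at $v_0$ is $a_1\cdots a_na_0$, as required.

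Otherwise, every alcove has an edge $v_{j-1}v_j$ along which only an $f$-coordinate changes. By (G4) the base point is constant there, so $g_j=1$. Both sides of (4) are then zero.

**Lemma 3.** *If $(Y,S)$ is a model, the following are quasi-isomorphisms:*

(a) $\varepsilon:\mathcal M(x,y)\to R\Pi(x,y)$;

(b) $q:C(L(Y,S))\to\mathrm{Hoch}(R\Pi)$;

(c) $\varepsilon:A(x,y)\to R\Pi(x,y)$, *and* $\mathrm{Hoch}(\varepsilon):\mathrm{Hoch}(A)\to\mathrm{Hoch}(R\Pi)$.

*Proof.* (a) Since $Y$ is aspherical, the components of $M(x,y)$ are weakly contractible.

(b) We show that $q$ is a trivial Kan fibration, and hence a homotopy equivalence. We are given a map $\partial\Delta^n\times S^1\to Y$ and a compatible functor $\varphi$ on the fundamental groupoid of $\Delta^n\times S^1$. We must extend the map so that it induces $\varphi$.

Map the missing $0$-cells and $1$-cells as $\varphi$ prescribes. The boundary of each missing $2$-cell is null-homotopic in $\Delta^n\times S^1$, so $\varphi$ sends it to an identity, and the map extends over that cell. It extends over higher cells because $Y$ is aspherical.

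(c) Let $K=K(\tilde Y,\tilde S)$, where $\tilde Y$ is the universal cover and $\tilde S$ is the preimage of $S$. Fix a lift $a$ of $x$. Words lift uniquely, so

$$A(x,y)=\bigoplus_{b\text{ over }y}\Omega K(a,b),$$

and the lifts $b$ correspond to the elements of $\Pi(x,y)$. We must show that each augmentation $\Omega K(a,b)\to R$, sending words of degree $0$ to $1$, is a quasi-isomorphism.

Let $K'$ be the cone on $K$, with a new initial vertex $*$. Since $\tilde Y$ is contractible, every simplex boundary in $K$ can be filled. So there is a retraction $r:K'\to K$ sending the edge $*a$ to the degenerate edge at $a$. The composite

$$\Omega K(a,b)\xrightarrow{\ w\mapsto\{*a\}w\ }\Omega K'(*,b)\xrightarrow{\ \Omega r\ }\Omega K(a,b)$$

is the identity, and both maps preserve augmentations. It therefore suffices to treat the middle complex.

That complex has basis $\{*\sigma\}w$, with $\sigma$ a nondegenerate simplex of $K$ and $w$ a word in $K$. Let $W$ be spanned by those with $\dim\sigma>0$. Let $U$ be spanned by those with $\dim\sigma=0$ and $w$ nonempty, and let $T=R\{*b\}$. For $\dim\sigma>0$, (1) shows that the $U$-component of $d(\{*\sigma\}w)$ is $-\{*\sigma_0\}\{\sigma\}w$, plus at most one shorter word. So $W\to U$ is bijective. By cancellation, the homology is $R$, generated by $\{*b\}$. This proves the first assertion.

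The maps $\varepsilon$, and their quotients by the identities, are now quasi-isomorphisms of nonnegatively graded complexes of free modules. They are thus homotopy equivalences, and so are their tensor products. Filtering $\mathrm{Hoch}$ by the number of tensor factors proves the second assertion. ∎

## 6. Acyclic models

Let $\mathcal T$ be the category of pairs $(Y,S)$ and continuous maps of pairs that are **injective on $S$**. This restriction makes the condition "two vertices coincide" natural, which is how we handle degenerate simplices.

Call a functor $\mathcal T\to R\text{-Mod}$ *projective* if it is a retract of a direct sum of functors $R[\mathcal T((Z,Z^0),-)]$ represented by models. The Yoneda lemma gives the usual principle.

**Lifting.** *Let $u:F\to H$ and $v:E\to H$ be natural transformations, with $F$ projective. If $\operatorname{im}u\subset\operatorname{im}v$ on every model, then $u$ factors naturally through $v$.*

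We first change generators in $A$. Put $\hat\sigma=\{\sigma\}-1$ if $\sigma$ is an edge with equal endpoints, and $\hat\sigma=\{\sigma\}$ for every other simplex of positive dimension. This is natural on $\mathcal T$ and vanishes on all degenerate simplices. The elements $\hat\sigma$ with $\sigma$ nondegenerate still generate $A$ freely.

Thus, as a graded category, $A$ is *naturally* the tensor category on the modules $V_n=C_n(K(Y,S))$, $n\geq1$, placed in degree $n-1$. We write $V_n=\bigoplus_{x,y}V_n(x,y)$ according to first and last vertices.

**Lemma 4.** *The functors $V_n$, $\mathrm{Hoch}_m(A)$ and $C_m(L(Y,S))$ are projective.*

*Proof.* For a model $(Z,Z^0)$, let $F_Z(Y,S)$ be the free module on *all* continuous maps $(Z,Z^0)\to(Y,S)$. Sorting these by the equivalence relation they induce on $Z^0$ gives

$$F_Z=\bigoplus_{\sim}R\big[\mathcal T((Z/{\sim},Z^0/{\sim}),-)\big].$$

Up to homotopy, identifying two $0$-cells attaches an arc. So each quotient is a model, and $F_Z$ is projective.

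Normalized chains are a natural retract of unnormalized chains. Hence $C_m(L(Y,S))$ is a retract of $F_{\Delta^m\times S^1}$.

For $V_n$ we need a splitting that preserves endpoints. Put $\rho_i\sigma=s_id_i\sigma$ if the vertices $\sigma_i,\sigma_{i+1}$ coincide, and $\rho_i\sigma=0$ otherwise. This operator on $F_{\Delta^n}$ is natural on $\mathcal T$ and preserves the list of vertices. The simplicial identities give $\rho_js_j=s_j$, and $\rho_i(\operatorname{im}s_j)\subset\operatorname{im}s_j$ for $i<j$. Therefore

$$(1-\rho_{n-1})\cdots(1-\rho_0)$$

kills degenerate simplices and is the identity modulo them. It defines a natural, endpoint-preserving section $V_n\to F_{\Delta^n}$.

Finally, the generators $\hat\sigma$ express $\mathrm{Hoch}(A)$ as a graded direct sum of $R[S]=F_{\rm point}$ and functors

$$\bigoplus_{y_1,\dots,y_k}V_{n_1}(y_1,y_2)\otimes\dots\otimes V_{n_k}(y_k,y_1).$$

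By the sections just constructed, such a functor is a retract of $F_Z$, where $Z$ consists of $\Delta^{n_1},\dots,\Delta^{n_k}$ joined cyclically, last vertex to first. This $Z$ is homotopy equivalent to a circle. ∎

**Lemma 5.** *There is a dg functor $\Gamma:A\to\mathcal M$, natural on $\mathcal T$, that is the identity on objects and satisfies $\varepsilon\Gamma=\varepsilon$.*

*Proof.* We define natural maps $V_n\to\bigoplus_{x,y}\mathcal M(x,y)_{n-1}$, $\sigma\mapsto\Gamma\hat\sigma$, by induction on $n$. The equations to be solved are

$$\varepsilon\Gamma\hat\sigma=\varepsilon\hat\sigma\quad(n=1),\qquad\partial\Gamma\hat\sigma=\Gamma d\hat\sigma\quad(n\ge2).$$

By induction, $\Gamma d\hat\sigma$ is already defined. It is killed by $\varepsilon$ if $n=2$, and by $\partial$ if $n>2$. So on models the equations are solvable by Lemma 3(a). Lifting gives a natural solution. Keep only its component with the same endpoints as $\sigma$. This is still a solution, and is still natural on $\mathcal T$. ∎

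### Proof of the theorem

Set

$$\Phi=\lambda\circ\mathrm{Hoch}(\Gamma):\mathrm{Hoch}(A)\to C(L(Y,S)).$$

By Proposition 2, this is a map of mixed complexes, natural on $\mathcal T$. By (4) and Lemma 5, $q\Phi=\mathrm{Hoch}(\varepsilon)$. Lemma 3(b) and (c) then show that $\Phi$ is a quasi-isomorphism on models.

The mapping cone $E$ of $\Phi$ is therefore acyclic on models, and it is degreewise projective by Lemma 4. Starting from $h_{-1}=0$, lifting gives natural maps $h_m:E_m\to E_{m+1}$ with

$$\partial h_m=1-h_{m-1}\partial,$$

because the right side takes values in cycles. So $E$ is contractible, and **$\Phi$ is a chain homotopy equivalence for every pair**. Taking $Y=S=X$ and using Proposition 1 gives the required zig-zag.

It remains to check naturality. Let $H$ denote homology or one of the three cyclic homologies. Both ends of $\Phi$ are functors on all spaces, and the isomorphism $H(\Phi)$ commutes with injective continuous maps.

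Given any $f:X\to X'$, let $i$ and $j$ be the inclusions of $X$ and $X'$ in its mapping cylinder, and let $r$ be the retraction onto $X'$. Then $f=ri$ and $rj=1$, and $H(\Phi)$ commutes with $i_*$ and $j_*$. Since $j$ is a homotopy equivalence, $j_*$ is invertible on the loop side, hence on both sides. So $H(\Phi)$ commutes with $r_*=j_*^{-1}$, and therefore with $f_*$.

The map $\pi$ is strictly natural. The last assertion of the theorem now follows from [J, Theorem 3.3], as stated in §1, applied to $LX$. ∎
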